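\documentclass[12pt,leqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathtt A}
\newcommand{\C}{\mathtt C}
\newcommand{\D}{\mathtt D}
\newcommand{\E}{\mathtt E}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\Sw}{\mathbb S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\Ldec}{\mathbb{L}\mathrm{dec}}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}

\title[Higher kernels and derived d\'ecalage]
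{Higher kernels, derived d\'ecalage, and $n$-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18E10, 18N50; Secondary 18N55, 16E10}
\keywords{d\'ecalage, $n$-kernel, $n$-abelian category, $n$-exact category, higher Waldhausen construction.}

\begin{document}

\begin{abstract}
We determine, for all $p$ and $q$, the idempotent complete additive categories whose nerve is the derived $p$-fold lower and $q$-fold upper d\'ecalage of a $2$-simplicial additive category. We deduce simplicial characterizations of categories with $n$-kernels, of $n$-abelian categories, and of $n$-exact categories.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An {\em $n$-kernel} of a morphism $f\colon a\to b$ of an additive category is a sequence $k_n\to\cdots\to k_1\to a\xrightarrow{f}b$ that starts with a monomorphism and in which each arrow is a weak kernel of the next one. Using $n$-kernels and $n$-cokernels, Jasso~\cite{Jasso} defined $n$-abelian and $n$-exact categories. They axiomatize the cluster tilting subcategories of Iyama's higher Auslander--Reiten theory~\cite{Iyama}. For $n=1$ they are the usual abelian and exact categories.

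Markl and Trnka showed in~\cite{MT1} that the existence of kernels amounts to the nerve being an upper d\'ecalage. In~\cite{MT3} they reached the goal announced there, proving that an additive category is abelian precisely when its nerve is a double, upper and lower, d\'ecalage. We ask what is detected by $p$ lower and $q$ upper d\'ecalages, for arbitrary $p$ and $q$.

Taken literally, the question has a trivial answer. If $p$ or $q$ exceeds $1$, the iterated d\'ecalage contains degenerate simplices invisible in the nerve, and only the zero category occurs. We remove these simplices by a Dwyer--Kan localization and call the result the {\em derived d\'ecalage} $\Ldec^q_p(X)$. Here $X$ is a {\em delooping} of $\C$, meaning a $2$-simplicial additive category that equals $\C$ in dimension $p+q$ and vanishes below. For an idempotent complete additive category $\C$ with categorical nerve $\N(\C)$, and for $n,p,q\geq1$, we prove the following.
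\begin{itemize}
\item[--] $\N(\C)\simeq\Ldec^n_0(X)$ for some $X$ if and only if $\C$ has $n$-kernels.
\item[--] $\N(\C)\simeq\Ldec^q_p(X)$ for some $X$ if and only if $\C$ has $q$-kernels and $p$-cokernels and is a generating, cogenerating, functorially finite subcategory of an abelian category.
\item[--] $\N(\C)\simeq\Ldec^n_n(X)$ for some $X$ satisfying a Kan condition if and only if $\C$ is $n$-abelian. Such an $X$ is unique.
\item[--] Two classes of morphisms, closed under composition and retracts, are the admissible monomorphisms and epimorphisms of an $n$-exact structure if and only if their nerves are $\Ldec^0_n(X)$ and $\Ldec^n_0(X)$ for one and the same $X$.
\end{itemize}
These are Theorems~\ref{main}, \ref{abelian} and~\ref{exact}, our main results.

\vskip .5em
\noindent{\bf Motivations and inspirations.}
In~\cite{MT1,MT3} the additional face operators are the kernel and cokernel functors, and their coherence comes from universal properties. For $n\geq2$ an $n$-kernel has no universal property and is not functorial, and a morphism of an $n$-abelian category need not have an image. We show that uniqueness up to isomorphism can be replaced by contractibility of the category of choices. In the opposite direction, one simplex over each composable pair is enough to produce an ambient abelian category. For projective modules over an Artin algebra, having such an ambient category means dominant dimension at least two, see~\cite{Kvamme}. Auslander's representation dimension thus acquires a simplicial meaning (Corollary~\ref{repdim}).

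The cases $(p,q)=(0,1)$ and $(1,1)$ of Theorem~\ref{main} are versions of the theorems of~\cite{MT1,MT3}. There the d\'ecalage is isomorphic to the nerve and the simplicial identities are weak. Here the identities are strict and the d\'ecalage is equivalent to the nerve. We assume $2$-functoriality, which those papers do not, and additivity, which~\cite{MT1} does not.

\vskip .5em
\noindent{\bf Categorical context.}
Our diagrams have the shape of the higher Waldhausen constructions of Hesselholt and Madsen~\cite{HM}, Poguntke~\cite{Poguntke} and Dyckerhoff~\cite{Dyckerhoff}. The use of $2$-simplicial objects comes from~\cite{Dyckerhoff}, and the relation of these shapes to higher Auslander algebras is explained in~\cite{DJW}. Poguntke observed that the double d\'ecalage of the $2$-dimensional construction of an abelian category is its nerve. For $n=1$, Theorem~\ref{exact} is an additive counterpart of the path space criterion for $2$-Segal objects~\cite{DK,GKT}. Non-simplicial descriptions of $n$-abelian categories can be found in~\cite{ENI,Gulisz,Kvamme}, and a monadic description of abelian categories in~\cite{MT2}. The main outside results we use are two embedding theorems of Kvamme and a localization criterion of Hinich. They are stated where needed.

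\vskip .5em
\noindent{\bf Plan of the paper.}
Section~\ref{s:derived} defines the derived d\'ecalage, and Section~\ref{s:exactness} extracts exactness properties from it. Section~\ref{s:calculus} collects auxiliary constructions with diagrams, which Section~\ref{s:lifting} uses to lift chains of morphisms. The three main results occupy Sections~\ref{s:main}, \ref{s:abelian} and~\ref{s:exact}. Section~\ref{s:why} shows that the localization cannot be avoided.

\vskip .5em
\noindent{\bf Conventions.}
Throughout, $\C$ is a small idempotent complete additive category, $p,q\geq0$, and $r=p+q\geq1$. Complexes are homologically graded and extended by zeros. A functor is a {\em localization} if it identifies its target with the Dwyer--Kan, that is $\infty$-categorical, localization of its source at the morphisms it inverts.

\section{The derived d\'ecalage}
\label{s:derived}

\begin{definition}
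A {\em $2$-simplicial additive category} $X$ assigns, $2$-functorially, an additive category $X_V$ to each finite nonempty linear order $V$, an additive functor $\alpha^*\colon X_{V'}\to X_V$ to each monotone $\alpha\colon V\to V'$, and a transformation $\alpha^*\Rightarrow\beta^*$ to each inequality $\alpha\leq\beta$. We write $X_m$ for its value on $[m]=\{0<\cdots<m\}$. It is an {\em $r$-fold delooping} of $\C$ if $X_r=\C$ and $X_m=0$ for $m<r$.
\end{definition}

Since $2$-functors preserve adjunctions, $d_i\dashv s_i\dashv d_{i+1}$. Replacing $X_V$ by $(X_{V^{\rm op}})^{\rm op}$ gives a delooping of $\C^{\rm op}$. This duality interchanges $p$ and $q$ in everything below.

Call a monotone map $I\colon[s]\to V$ a {\em tuple}. Tuples are ordered componentwise, and injective tuples are identified with subsets of $V$. For an additive category $\E$, let $\B^s_V(\E)$ be the category of functors from the poset of tuples $[s]\to V$ to $\E$ that send the non-injective tuples to a fixed zero object. We call its objects {\em diagrams} and their values {\em entries}. Then $\B^0(\C)$ is the categorical nerve $\N(\C)$, and $\B^r(\C)$ is an $r$-fold delooping. Every $r$-fold delooping maps to it by
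\[
\varrho\colon X\longrightarrow\B^r(\C),\qquad \varrho(x)(I)=I^*x .
\]
The injective tuples $[s]\to[s+1]$ form a chain, and a non-injective tuple lies between two of them exactly when they are not consecutive. Hence $\B^s_{s+1}(\E)$ is the category of complexes
\[
x_{s+1}\longrightarrow x_s\longrightarrow\cdots\longrightarrow x_0,\qquad x_i=d_ix .
\]
The degenerate simplex $s_iZ$ is the complex $Z=Z$ in degrees $i+1$ and $i$. For $x\in\B^s_V(\E)$ and a subset $J\subset V$ with $s+2$ elements, let $x[J]$ be the restriction of $x$ to $J$. These are the {\em complexes of} $x$. The term of $x[J]$ in degree $i$ is the entry at $J=\{j_0<\cdots<j_{s+1}\}$ with $j_i$ removed.

Since $\C$ is idempotent complete, the contractible objects of $\B^r_{r+1}(\C)$ are the direct sums of objects $s_iZ$. Two homotopy equivalent objects become isomorphic after adding contractible ones.

If $V$ has more than $r$ elements, we denote its first $p$ elements by $\bot_p<\cdots<\bot_1$ and its last $q$ elements by $\top_1<\cdots<\top_q$. The $p$-fold lower and $q$-fold upper d\'ecalage of $X$ is
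\[
\dec^q_p(X)_m=X_{V_m},\qquad V_m=\{\bot_p<\cdots<\bot_1<0<\cdots<m<\top_1<\cdots<\top_q\},
\]
with the simplicial operators acting on $[m]$. For an $r$-fold delooping there is a simplicial functor
\[
\pi\colon\dec^q_p(X)\longrightarrow\N(\C),\qquad \pi(x)(i)=\varrho(x)(\bot_p,\ldots,\bot_1,i,\top_1,\ldots,\top_q).
\]
For $m=1$ it sends $x\in X_{r+1}$ to the differential $x_{p+1}\to x_p$. It annihilates the simplices that are degenerate along two $\bot$'s or two $\top$'s. For $m=1$ these are
\begin{equation}
\label{outer}
s_iZ,\qquad Z\in\C,\quad i\leq p-2\ \text{ or }\ i\geq p+2 .
\end{equation}

\begin{definition}
A morphism of $\dec^q_p(X)_1$ is a {\em weak equivalence} if it is invertible modulo the morphisms that factor through direct sums of the objects~\eqref{outer}. A morphism of $\dec^q_p(X)_m$ is a weak equivalence if its restriction along every $[1]\to[m]$ is one. The {\em derived d\'ecalage} $\Ldec^q_p(X)$ is the levelwise Dwyer--Kan localization of $\dec^q_p(X)$ at the weak equivalences.
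\end{definition}

The functor $\pi$ inverts weak equivalences. We write
\begin{equation}
\label{equation}
\Ldec^q_p(X)\simeq\N(\C)
\end{equation}
if $X$ is an $r$-fold delooping of $\C$ and $\pi$ induces an equivalence for every $m$.

\begin{definition}
A complex $x\in\B^r_{r+1}(\C)$ is {\em $(p,q)$-exact} if, for all $Z\in\C$,
\begin{itemize}
\item[(i)] $\Hom(Z,x)$ is exact at $x_i$ for $i>p$, provided $q>0$, and
\item[(ii)] $\Hom(x,Z)$ is exact at $x_i$ for $i\leq p$, provided $p>0$.
\end{itemize}
Let $\Sw^{p,q}(\C)\subset\B^r(\C)$ be the full subobject of diagrams whose complexes are all $(p,q)$-exact.
\end{definition}

A $(p,q)$-exact complex $x$ is thus the morphism $\pi x$ together with a $q$-kernel and a $p$-cokernel. Degenerate complexes are contractible, so $\Sw^{p,q}(\C)$ is an $r$-fold delooping of $\C$. The next lemma is the usual comparison of resolutions.

\begin{lemma}
\label{comparison}
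Let $x,y$ be $(p,q)$-exact. Every morphism $\pi x\to\pi y$ extends to $x\to y$. A morphism $\varphi\colon x\to y$ is a weak equivalence if and only if $\pi\varphi$ is invertible, and it is then a homotopy equivalence.
\end{lemma}

\begin{proof}
Extend one degree at a time, using the weak kernels in $y$ and the weak cokernels in $x$. If $\pi\varphi=0$, the same induction gives a null-homotopy with components $x_i\to y_{i+1}$ only for $i\geq p+2$ and $i\leq p-2$. This is a factorization of $\varphi$ through the sum of the corresponding $s_ix_i$. So $\pi$ is fully faithful modulo the objects~\eqref{outer}.
\end{proof}

Consequently, a delooping $X$ that is full in $\Sw^{p,q}(\C)$ satisfies~\eqref{equation} if and only if each $\pi\colon X_{V_m}\to\N_m(\C)$ is a localization.

We need a way to compute mapping spaces. Let $\D$ be a full additive subcategory of an additive category $\E$, let $W$ be the class of morphisms invertible modulo $\D$, and let $\E\quot\D$ be the localization at $W$. A {\em $\D$-resolution} of $y\in\E$ is a complex $R=(\cdots\to R_1\to R_0=y)$ such that $R_k\in\D$ for $k>0$ and $\Hom(D,R)$ is exact for all $D\in\D$.

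Suppose that $F_j\dashv U_j$ are finitely many additive adjunctions and that $\D$ consists of the sums of objects $F_jZ$. Then the bar complex $\cdots\to G^2y\to Gy\to y$ of the comonad $G=\bigoplus_jF_jU_j$ is a $\D$-resolution, because each $U_j$ makes it contractible. The following is a form of Drinfeld's formula for dg quotients~\cite{Drinfeld}.

\begin{lemma}
\label{mapping}
If $R$ is a $\D$-resolution of $y$, then $\pi_k\Map_{\E\quot\D}(x,y)\cong H_k\Hom(x,R)$. For $k=0$ this is compatible with the maps from $\Hom(x,y)$.
\end{lemma}

\begin{proof}
Let $Y_\bullet$ be the simplicial object associated to $R$ by the Dold--Kan construction. Each $Y_k$ is the sum of $y$ and an object of $\D$, so the map from the constant object $y\to Y_\bullet$ is levelwise in $W$. Therefore $\Hom(-,y)\to|\Hom(-,Y_\bullet)|$ is a $W$-local equivalence of presheaves of spaces. The homotopy groups $H_k\Hom(-,R)$ of the target are additive functors vanishing on $\D$, so the target inverts $W$. It is therefore the $W$-localization of $\Hom(-,y)$, which is $\Map_{\E\quot\D}(-,y)$. Explicitly, the equivalence is the canonical map $|\Hom(x,Y_\bullet)|\to|\Map(x,Y_\bullet)|\simeq\Map(x,y)$.
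\end{proof}

\begin{lemma}
\label{enlarge}
Let $\E'\subset\E$ be a full additive subcategory. Assume that each object of $\E$ is the sum of an object of $\E'$ and an object of $\D$, and that each object of $\E'$ has a $\D$-resolution inside $\E'$. If an additive functor $\pi$ on $\E$ vanishes on $\D$ and its restriction to $\E'$ is a localization, then $\pi$ is a localization. The same holds with coresolutions.
\end{lemma}

\begin{proof}
The functor $\E'\quot(\D\cap\E')\to\E\quot\D$ is essentially surjective, and it is fully faithful by the explicit form of Lemma~\ref{mapping}. Let $W'$ be the class of morphisms of $\E'$ inverted by $\pi$. It contains those invertible modulo $\D\cap\E'$. Hence localizing $\E$ at $W\cup W'$ gives the same result as localizing $\E'$ at $W'$, namely the target of $\pi$.
\end{proof}

\section{From d\'ecalage to exactness}
\label{s:exactness}

The definition of the derived d\'ecalage mentions no exactness. We now show that~\eqref{equation} forces it, first for $m=1$ and then for $m=2$.

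\begin{proposition}
\label{edges}
If $\Ldec^q_p(X)_1\to\N_1(\C)$ is fully faithful, then $\varrho(y)$ is $(p,q)$-exact for every $y\in X_{r+1}$.
\end{proposition}

\begin{proof}
By duality it suffices to prove~(i), so let $q>0$. Let $\D\subset X_{r+1}$ consist of the sums of the objects~\eqref{outer}. The adjunctions $s_i\dashv d_{i+1}$ provide a $\D$-resolution $R$ of $y$. For $Z\in\C$ consider the double complex
\[
T_{ik}=\Hom(Z,d_iR_k)=\Hom(s_{i-1}Z,R_k),\qquad p+2\leq i\leq r+1,\quad k\geq0 .
\]
For $i>p+2$ the complex $T_{i\bullet}$ is exact, because $s_{i-1}Z\in\D$. For $k>0$ the complex $T_{\bullet k}$ is exact, because each object~\eqref{outer} is contractible and lies entirely inside or entirely outside the degrees $\geq p+2$. Hence the inclusions of $T_{p+2,\bullet}$ and $T_{\bullet0}$ into the total complex are quasi-isomorphisms.

Put $x=s_{p+1}Z$, so that $\pi x=(Z\to0)$. By Lemma~\ref{mapping} and the hypothesis, $T_{p+2,\bullet}=\Hom(x,R)$ is a resolution of
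\[
\Hom(\pi x,\pi y)=\ker\big(\Hom(Z,y_{p+1})\to\Hom(Z,y_p)\big).
\]
Its augmentation is given by $\pi$, which on $\Hom(x,y)=\Hom(Z,y_{p+2})$ is composition with the differential. So $T_{\bullet0}$ is a resolution with the same augmentation. This is~(i).
\end{proof}

We say that $\C$ {\em has an ambient abelian category} if it is equivalent to a generating, cogenerating and functorially finite full subcategory of an abelian category $\A$. Explicitly, each $B\in\A$ admits an {\em approximation}, meaning an epimorphism $Z\to B$ with $Z\in\C$ through which all morphisms from objects of $\C$ to $B$ factor, and dually. By Kvamme~\cite[Theorem~1.2]{Kvamme}, this holds if and only if $\C$ satisfies the following axioms and their duals.
\begin{itemize}
\item[(K1)] $\C$ has weak kernels.
\item[(K2)] Every epimorphism is a weak cokernel.
\item[(K3)] If $g$ is a weak cokernel of $f$, $h$ a weak kernel of $g$, $k$ a weak kernel of $h$, and $f=hl$, then $(l,k)$ is an epimorphism.
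\end{itemize}
In (K3) the morphism $(l,k)$ presents the functor $F=\ker\Hom(-,g)/\operatorname{im}\Hom(-,f)$. So (K3) says that every map from $F$ to a representable functor is zero.

\begin{proposition}
\label{pairs}
Let $p,q\geq1$. If $\pi\colon\Sw^{p,q}_{V_2}(\C)\to\N_2(\C)$ is essentially surjective, then $\C$ has an ambient abelian category.
\end{proposition}

\begin{proof}
The hypothesis is self-dual and implies (K1), so we verify (K2) and (K3). Let $x$ lie over $a\xrightarrow{f}b\xrightarrow{g}c$. Put $\bot_0=0$, $\top_0=2$, $\bot_{-1}=\top_{-1}=1$, and
\[
A^i_j=x\big(V_2\setminus\{\bot_i,\top_j\}\big),\qquad i,j\geq-1,\quad (i,j)\neq(-1,-1),
\]
with $A^i_j=0$ if $i>p$ or $j>q$. The structure maps give commuting differentials $\partial\colon A^i_j\to A^i_{j-1}$ and $\delta\colon A^i_j\to A^{i+1}_j$. Here $A^0_0=b$, the map $\delta\colon A^{-1}_0\to b$ is $f$, and $\partial\colon b\to A^0_{-1}$ is $g$. Let $i,j\geq0$. Since the faces of $x$ omitting $\bot_i$ and $\top_j$ are $(p,q)$-exact, a map into $A^i_j$ killed by $\partial$ lifts along $\partial$, and a map out of $A^i_j$ that kills $\delta$ extends along $\delta$. All maps below are obtained in this way, and they vanish for large $i$.

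{\em Axiom {\rm(K2)}.} Let $h\colon a\to c$ be an epimorphism. Take $b=a\oplus c$, $f=(1,h)$ and $g={\rm pr}_c$, so that $gf=h$. The map $\kappa=\partial\colon A^{-1}_1\to a$ satisfies $h\kappa=g\partial\delta=0$. We show that every $\psi\colon a\to Z$ with $\psi\kappa=0$ factors through $h$.

The map $\chi_0=\psi\,{\rm pr}_a$ satisfies $\chi_0\partial\delta=\psi\kappa=0$. Inductively we find
\begin{equation}
\label{chi}
\chi_i\colon A^i_i\longrightarrow Z\quad\text{with}\quad\chi_i\partial=\chi_{i+1}\delta ,
\end{equation}
since this equation implies $\chi_{i+1}\partial\delta=\chi_i\partial\partial=0$. Next, $\delta\colon c\to A^1_{-1}$ kills the epimorphism $h$, so it is zero. The inclusion $\lambda_0\colon c\to b$ therefore satisfies $\partial\delta\lambda_0=0$, and we find in the same way $\lambda_i\colon c\to A^i_i$ with $\delta\lambda_i=\partial\lambda_{i+1}$. Finally, starting with $\mu_{-1}=1_a$, we find $\mu_i\colon a\to A^i_{i+1}$ with
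\[
\lambda_ih=\delta\mu_{i-1}+\partial\mu_i,\qquad i\geq0 .
\]
This is possible because $g(\lambda_0h-f)=0$ and $\partial(\lambda_{i+1}h-\delta\mu_i)=\delta(\lambda_ih-\partial\mu_i)=0$. Now $\chi_i\lambda_ih=\chi_i\delta\mu_{i-1}+\chi_{i+1}\delta\mu_i$, so the alternating sum telescopes:
\[
\Big(\sum_{i\geq0}(-1)^i\chi_i\lambda_i\Big)h=\chi_0f=\psi .
\]

{\em Axiom {\rm(K3)}.} Let $g$ be a weak cokernel of $f$. The functor $F$ is a quotient of $\Hom(-,A^0_1)$, so a map $F\to\Hom(-,Z)$ is determined by a morphism $\chi\colon A^0_1\to Z$. It satisfies $\chi\partial=0$, and $\chi\delta=0$ because $\partial\delta=f\partial$. Hence $\chi=\chi_1\delta$, and we continue as in~\eqref{chi}. The map $\delta\colon b\to A^1_0$ kills $f$, so it factors through $g$. Thus the identity $\mu_0$ of $A^0_1$ satisfies $\partial\delta\mu_0=\delta\partial=0$, and we find $\mu_i\colon A^0_1\to A^i_{i+1}$ with $\delta\mu_i=\partial\mu_{i+1}$. Therefore
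\[
\chi=\chi_1\delta\mu_0=\chi_1\partial\mu_1=\chi_2\delta\mu_1=\chi_2\partial\mu_2=\cdots=0 .\qedhere
\]
\end{proof}

\section{The calculus of diagrams}
\label{s:calculus}

This section is auxiliary. Let $\A$ be an abelian category. Our first lemma plays the role of the snake lemma.

\begin{lemma}
\label{snake}
Let $x\in\B^s_{s+2}(\A)$.
\begin{itemize}
\item[(i)] If all faces of $x$ but one are exact, then so is the remaining one.
\item[(ii)] If $d_0x,\ldots,d_{s+1}x$ are exact in degrees $\geq t$, then so is $d_{s+2}x$.
\item[(iii)] If $d_0x,\ldots,d_{s+1}x$ are exact in degrees $\geq1$, then $H_0(d_{s+2}x)\to H_0(d_{s+1}x)$ is a monomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
For $a<b$ let $x^{ab}$ be the entry at $[s+2]\setminus\{a,b\}$, and let $U=\bigoplus x^{ab}$. Let $\alpha\colon x^{ab}\to x^{a-1,b}$ and $\beta\colon x^{ab}\to x^{a,b-1}$ be the structure maps, taken to be zero if $a=0$, respectively $b=a+1$. Put $D=\alpha+(-1)^a\beta$ on $x^{ab}$. Then $D^2$ vanishes on all summands except the $x^{a,a+1}$ with $a>0$, where it is, up to sign, the structure map to $x^{a-1,a}$. The formula
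\[
(u,v)\longmapsto(Du-D^2v,\ u-Dv)
\]
defines a differential on $U\oplus U$, with contracting homotopy $(u,v)\mapsto(v,0)$.

Give the first copy of $x^{ab}$ degree $a+b$ and weight $b$, and the second copy degree $a+b-1$ and weight $a$. The differential does not raise weights. Its weight-preserving part in weight $l$ is, up to signs,
\[
x^{l,s+2}\to\cdots\to x^{l,l+1}\to x^{l-1,l}\to\cdots\to x^{0,l},
\]
which is $d_lx$ shifted by $l$. We obtain a spectral sequence $E^1_{l,i}=H_i(d_lx)$ converging to zero, with differentials $E^k_{l,i}\to E^k_{l-k,i+k-1}$. This gives~(i). No differential arrives at $l=s+2$, which gives~(ii). It also gives~(iii), since $E^1_{s+2,0}\to E^1_{s+1,0}$ is induced by $\beta$.
\end{proof}

The {\em kernel diagram} of $y\in\B^s_V(\A)$ is the diagram $k(y)\in\B^{s+1}_V(\A)$ with
\[
k(y)(i_0,\ldots,i_{s+1})=\ker\big(y(i_0,\ldots,i_{s-1},i_s)\to y(i_0,\ldots,i_{s-1},i_{s+1})\big).
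\]
Thus $k(y)(J)$ is the kernel of the top differential of $y[J]$.

Adjoin a new last element $\top$ to $V$. A diagram $x\in\B^{s+1}_{V\cup\top}(\A)$ consists of $y=x(-,\top)\in\B^s_V(\A)$, its restriction $z\in\B^{s+1}_V(\A)$, and natural maps $z(I,j)\to y(I)$. Since $z(i_0,\ldots,i_{s-1},j,j)=0$, these maps land in $k(y)$. Hence $x$ is the same as a triple
\begin{equation}
\label{triple}
x=\big(y,\ z,\ \varphi\colon z\to k(y)\big).
\end{equation}
The complexes of $x$ are those of $z$ and the complexes $y[J]$ prolonged by $z(J)$ in degree $s+2$. Lemma~\ref{snake}(ii), applied to the restrictions of $(y,k(y),1)$, gives

\begin{lemma}
\label{kernel}
Let $t\leq s+1$. If the complexes of $y\in\B^s_V(\A)$ are exact in degrees $t,\ldots,s$, then those of $k(y)$ are exact in all degrees $\geq t$.
\end{lemma}

Assume now that $\C$ is a full replete subcategory of $\A$ and that each object of $\A$ has an approximation. We say {\em $\C$-exact} and {\em $\C$-surjective} for exact and surjective after applying $\Hom(Z,-)$, for all $Z\in\C$. These properties imply exactness and surjectivity in $\A$. Since $\Hom(Z,-)$ commutes with $k$, Lemma~\ref{kernel} also holds for $\C$-exactness.

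A {\em family} of diagrams is a functor from a finite poset $\Lambda$ to a category of diagrams. The next construction is a variant of Reedy fibrant replacement.

\begin{lemma}
\label{cover}
For every family $e\colon\Lambda\to\B^s_V(\A)$ there is an entrywise $\C$-surjective morphism $w\to e$, where $w$ has entries in $\C$, with the following properties.
\begin{itemize}
\item[(i)] Every morphism to $e$ from a family with entries in $\C$ lifts to $w$.
\item[(ii)] On all complexes it induces isomorphisms of $H_i$ and of $H_i\Hom(Z,-)$, for $Z\in\C$ and $i\leq s$.
\item[(iii)] If $e$ vanishes on an upward closed set of injective tuples, then so does $w$.
\end{itemize}
\end{lemma}

We call $w\to e$ a {\em cover}.

\begin{proof}
Let $I=(i_0<\cdots<i_s)$ and $B\in\A$. Define $\sigma\colon V\to[s+1]$ by $\sigma(v)=\#\{k: i_k<v\}$, and let $B^I$ be the pullback along $\sigma$ of the complex with $B$ in degree $s+1$ and zero elsewhere. Each complex of $B^I$ is either this complex or degenerate, so it is $\C$-exact in degrees $\leq s$. The entry $B^I(I')$ is $B$ if $i'_0\leq i_0<i'_1\leq i_1<\cdots<i'_s\leq i_s$, and zero otherwise. If $I'\leq I$ is not of this form, a non-injective tuple lies between $I'$ and $I$. It follows that $\Hom(x,B^I)=\Hom(x(I),B)$ for all diagrams $x$. For $\lambda\in\Lambda$ let $B^{I,\lambda}$ be the family equal to $B^I$ at all $\lambda'\leq\lambda$ and to zero elsewhere. Then $\Hom(e,B^{I,\lambda})=\Hom(e_\lambda(I),B)$.

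Given a pair $(I,\lambda)$, choose an approximation $Z\to B=e_\lambda(I)$ with kernel $K$, taking $Z=0$ if $B=0$. Let $e'$ be the pullback of $Z^{I,\lambda}\to B^{I,\lambda}$ along $e\to B^{I,\lambda}$. The sequence
\[
0\longrightarrow K^{I,\lambda}\longrightarrow e'\longrightarrow e\longrightarrow0
\]
is entrywise $\C$-exact, so $e'\to e$ satisfies~(ii). It satisfies~(i) by the universal property of $Z^{I,\lambda}$. Moreover $e'_\lambda(I)=Z$, and $e'$ differs from $e$ only at pairs $\leq(I,\lambda)$.

Perform this step successively for all pairs, larger pairs first. No step changes an entry treated earlier, so the result $w$ has entries in $\C$. The entries on an upward closed set are affected only by steps inside that set, which gives~(iii).
\end{proof}

\section{Lifting of chains}
\label{s:lifting}

In this section $q\geq1$, the subcategory $\C\subset\A$ has $q$-kernels, and each object of $\A$ has an approximation. If $p\geq1$, we assume in addition that $\C$ has $p$-cokernels and that $\A$ is an ambient abelian category. In that case $(p,q)$-exact complexes are exact in $\A$.

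Let $s\geq p$. We call a diagram in $\B^s(\A)$ {\em acyclic} if its complexes are $\C$-exact in degrees $p+1,\ldots,s$ and, when $p\geq1$, exact in degrees $0,\ldots,p$. Nothing is required in the top degree $s+1$. We record four facts.
\begin{itemize}
\item[(a)] If $y$ is acyclic, the complexes of $k(y)$ are $\C$-exact in all degrees $>p$ and, when $p\geq1$, exact in all degrees. This is Lemma~\ref{kernel}.
\item[(b)] A cover of an acyclic family is acyclic, by Lemma~\ref{cover}(ii).
\item[(c)] A triple~\eqref{triple} is acyclic if and only if $y$ and $z$ are acyclic and $\varphi$ is entrywise $\C$-surjective.
\item[(d)] If $y\in\B^{r-1}(\C)$ is acyclic, then $k(y)$ has entries in $\C$.
\end{itemize}
To see (d), let $K$ be the kernel of the top differential of a complex of $y$. Then $0\to K\to y_r\to\cdots\to y_p$ is $\C$-exact. Compare it with a $q$-kernel of $y_{p+1}\to y_p$. By Schanuel's lemma, $\Hom(-,K)$ restricted to $\C$ is a summand of a representable functor, so it is represented by some $K'\in\C$. The sequence $0\to K'\to K\to0$ is $\C$-exact, hence exact.

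Fix $m$, and for $0\leq t\leq q$ put $V^t=V_m\setminus\{\top_{t+1},\ldots,\top_q\}$. Iterating~\eqref{triple}, we decompose a diagram $x=x^q\in\B^r_{V_m}(\C)$ as
\[
x^{t+1}=(x^t,z^t,\varphi^t),\qquad x^t\in\B^{p+t}_{V^t}(\C),\quad z^t\in\B^{p+t+1}_{V^t}(\C),\quad 0\leq t<q .
\]
If $x$ lies in $\Sw^{p,q}(\C)$, then all $x^t$ are acyclic and $\varphi^{q-1}$ is invertible. We begin with the one-sided case.

\begin{lemma}
\label{onesided}
Let $p=0$. For every family $c\colon\Lambda\to\N_m(\C)$ there is a family $y$ in $\Sw^{0,q}_{V_m}(\C)$ with $\pi y=c$ such that
\begin{itemize}
\item[(i)] for every family $x$ in $\B^q_{V_m}(\C)$, each morphism $\pi x\to c$ lifts to $x\to y$, and
\item[(ii)] $H_0(y[J])=0$ in $\A$ whenever $J$ misses one of $\top_2,\ldots,\top_q$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $y^0=c$ and $y^{t+1}=(y^t,w^t,w^t\to k(y^t))$, where the last map is a cover for $t<q-1$ and the identity for $t=q-1$. By (a)--(d), $y=y^q$ lies in $\Sw^{0,q}(\C)$. Property~(i) follows inductively from Lemma~\ref{cover}(i).

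For (ii), let $J\subset V^t$ have $t+2$ elements and let $l\in V^t$ be larger than all of them. By Lemmas~\ref{cover}(ii) and~\ref{snake}(iii), the map
\begin{equation}
\label{mono}
H_0\big(w^t[J\cup l]\big)\cong H_0\big(k(y^t)[J\cup l]\big)\longrightarrow H_0\big(y^t[J]\big)
\end{equation}
is a monomorphism. It is the map $H_0(y^{t+1}[J\cup l])\to H_0(y^{t+1}[J\cup\top_{t+1}])$. Consequently
\begin{equation}
\label{mono2}
H_0\big(y^{t+1}[J\cup l]\big)\longrightarrow H_0\big(y^{t+1}[J\cup l']\big)
\end{equation}
is a monomorphism for all $l'>l$ in $V^{t+1}$. If $t+1<q$, then~\eqref{mono} for $t+1$ embeds $H_0(w^{t+1}[J\cup\{l,l'\}])$ into the source of~\eqref{mono2}. By the definition of $k$, its image lies in the kernel of~\eqref{mono2}. Hence the complexes of $w^1,\ldots,w^{q-1}$ have $H_0=0$.

Finally, if $\top_{t+1}$ is the largest $\top$ missing from a set $J$ as in~(ii), then $t\geq1$, and $y[J]$ agrees in degrees $\leq t+2$ with a complex of $w^t$.
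\end{proof}

In the two-sided case we must build kernels without destroying the exactness of $\Hom(-,Z)$ on the cokernel side. This is automatic under the condition
\begin{itemize}
\item[(R)] $p\geq1$, and every complex in $\B^r_{r+1}(\C)$ that is exact in $\A$ is $(p,q)$-exact.
\end{itemize}
In general we control supports instead. Call a tuple {\em lower deficient} if it misses one of $\bot_2,\ldots,\bot_p$, and {\em upper deficient} if it misses one of $\top_2,\ldots,\top_q$. The lower deficient injective tuples form an upward closed set. A diagram in $\Sw^{p,q}(\C)$ is {\em thin} if it vanishes on all tuples that are both lower and upper deficient. For $p\leq1$ every diagram is thin.

Let $\E$ be the full subcategory of thin diagrams in $\Sw^{p,q}_{V_m}(\C)$. If (R) holds, we also allow $\E=\Sw^{p,q}_{V_m}(\C)$.

\begin{proposition}
\label{lifting}
Let $c\colon\Lambda\to\N_m(\C)$ and $x\colon\Lambda\to\E$ be families. Every morphism $c\to\pi x$ lifts to a morphism $y\to x$ of families in $\E$ with $\pi y=c$.
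\end{proposition}

\begin{proof}
If $p=0$, put $y^0=c$. If $p\geq1$, the dual of Lemma~\ref{onesided} provides a family $y^0$ over $c$ with $(p,0)$-exact complexes and a lift $y^0\to x^0$, such that $k(y^0)$ vanishes on lower deficient tuples. In both cases $y^0$ is acyclic.

Suppose that an acyclic $y^t$ and a morphism $y^t\to x^t$ have been constructed. Define $e$ by the entrywise $\C$-exact sequence
\[
0\longrightarrow e\longrightarrow z^t\oplus k(y^t)\longrightarrow k(x^t)\longrightarrow0 ,
\]
so that $e$ is the pullback. By (a) and the long exact homology sequences, $e$ is acyclic. The projection $e\to k(y^t)$ is entrywise $\C$-surjective. For $t<q-1$ let $w^t\to e$ be a cover, and for $t=q-1$ let $w^t=e\cong k(y^t)$. Then $y^{t+1}=(y^t,w^t,w^t\to k(y^t))$ is acyclic and maps to $x^{t+1}$.

By (a) and (d), the family $y=y^q$ has entries in $\C$, its complexes are $\C$-exact in all degrees $>p$, and they are exact when $p\geq1$. This finishes the proof if $p=0$, or if (R) holds and $\E=\Sw^{p,q}_{V_m}(\C)$.

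Let now $p\geq1$ and let $x$ be thin. We claim that $k(y^t)$ and $w^t$ vanish on lower deficient tuples. This is known for $k(y^0)$. Assume it for $k(y^t)$, and let $J$ be lower deficient. Then $e(J)=\ker\varphi^t(J)$, which is zero for $t=q-1$. For $t<q-1$ it equals $k(x^{t+1})(J\cup\top_{t+1})$. This is a quotient of
\[
z^{t+1}(J\cup\top_{t+1})=x\big(J\cup\{\top_{t+1},\top_{t+3},\ldots,\top_q\}\big),
\]
which vanishes because $x$ is thin. Thus $e$, and by Lemma~\ref{cover}(iii) also $w^t$, vanishes on lower deficient tuples. So does $k(y^{t+1})$, whose entry at $L$ is a subobject of $w^t(L\setminus\max L)$. The claim follows.

The entries of $y$ at tuples missing some $\top_j$ are the entries of the $w^t$. Hence $y$ vanishes at each lower deficient tuple that misses some $\top_j$. It remains to show that $\Hom(y[J],Z)$ is exact in degrees $\leq p$. If $J$ contains all $\top_j$, then $y[J]$ agrees in degrees $\leq p+1$ with a complex of $y^0$, and we are done. Otherwise the terms of $y[J]$ in degrees $\leq p-2$ vanish, since their tuples are lower deficient and miss some $\top_j$. The complex then ends with an exact sequence $y_{p+1}\to y_p\to y_{p-1}\to0$, and $\Hom(-,Z)$ is left exact.
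\end{proof}

\begin{corollary}
\label{localization}
The functor $\pi\colon\E\to\N_m(\C)$ is a localization.
\end{corollary}

\begin{proof}
Hinich's criterion~\cite[1.3.6]{Hinich} says that a functor is a localization if, for every chain $\gamma\colon[k]\to\N_m(\C)$ in its target, the category $\mathtt F$ of lifts of $\gamma$ has a weakly contractible nerve. As $\pi$ is an isofibration, we may use strict lifts. Proposition~\ref{lifting} with $\Lambda=[k]$ and $x=0$ gives an object $y_*\in\mathtt F$.

Let $u\colon P\to\mathtt F$ be a functor from a finite poset. Apply the proposition to $\Lambda=P\times[k]$, $c=\gamma$, $x=u\oplus y_*$ and the diagonal $c\to c\oplus c$. We obtain transformations $u\Leftarrow y\Rightarrow y_*$ of functors $P\to\mathtt F$, so $u$ is null-homotopic. By subdivision, every map from a sphere to the nerve of $\mathtt F$ factors up to homotopy through such a $u$. Hence $\mathtt F$ is weakly contractible.
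\end{proof}

\section{Simplicial characterization of higher kernels}
\label{s:main}

We can now classify the nerves that are derived d\'ecalages.

\begin{theorem}
\label{main}
Let $\C$ be an idempotent complete additive category and $p+q\geq1$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] There is a $(p+q)$-fold delooping $X$ of $\C$ with $\Ldec^q_p(X)\simeq\N(\C)$.
\item[(ii)] The category $\C$ has $q$-kernels if $q\geq1$, it has $p$-cokernels if $p\geq1$, and it has an ambient abelian category if both $p,q\geq1$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). By Proposition~\ref{edges}, $\varrho$ maps $X$ into $\Sw^{p,q}(\C)$. Since $\pi$ is essentially surjective for $m=1$, the required kernels and cokernels exist. Since it is essentially surjective for $m=2$, Proposition~\ref{pairs} gives the rest of~(ii).

Assume (ii). By duality we may suppose $q\geq1$. If $p=0$, let $\A$ be the category of finitely presented additive functors from $\C^{\rm op}$ to abelian groups. It is abelian because $\C$ has weak kernels~\cite{Freyd}, and every epimorphism from a representable functor is an approximation. By Corollary~\ref{localization} and Lemma~\ref{comparison}, $X=\Sw^{0,q}(\C)$ satisfies~(i).

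Let $p\geq1$ and let $\A$ be the ambient abelian category. Thin diagrams are stable under faces. Indeed, deleting an element other than $\bot_2,\ldots,\bot_p,\top_2,\ldots,\top_q$ does not change the meaning of deficiency. If one of $\bot_2,\ldots,\bot_p$ is deleted, all remaining tuples were lower deficient, and upper deficiency is unchanged. The last case is dual.

Let $X_V\subset\Sw^{p,q}_V(\C)$ be the full subcategory of finite direct sums of diagrams $\sigma^*y$, with $y$ thin and $\sigma$ surjective. Every monotone map is a surjection followed by an injection, so $X$ is an $r$-fold delooping of $\C$. We must show that $\pi\colon X_V\to\N_m(\C)$ is a localization for $V=V_m$. Let $X'_V\subset X_V$ be the full subcategory of sums of those $\sigma^*y$ in which $\sigma$ is injective on $\top_1,\ldots,\top_q$. Starting from Corollary~\ref{localization}, we apply Lemma~\ref{enlarge} twice.

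{\em From thin diagrams to $X'_V$.} If $\sigma$ is injective also on $\bot_1,\ldots,\bot_p$, then it sends deficient tuples to deficient ones, so $\sigma^*y$ is thin. Otherwise $\sigma^*y$ is degenerate along two $\bot$'s. Let $\D\subset X'_V$ consist of the objects that are sums of diagrams degenerate along two $\bot$'s. The functor $\pi$ vanishes on $\D$. For $2\leq i\leq p$ let $\theta_i\colon V\to V$ send $\bot_i$ to $\bot_{i-1}$ and fix everything else. The adjunctions $d\dashv s$ for these degeneracies give the monad $\bigoplus_i\theta_i^*$, whose cobar complex is a $\D$-coresolution. This monad preserves thin diagrams, because $\theta_iI$ is always lower deficient, and is upper deficient if $I$ is. By Lemma~\ref{enlarge}, $\pi$ is a localization on $X'_V$.

{\em From $X'_V$ to $X_V$.} The remaining $\sigma^*y$ are degenerate along two $\top$'s, and we now let $\D\subset X_V$ consist of the sums of diagrams with this property. The adjunctions $s\dashv d$ give the comonad $\bigoplus_j\eta_j^*$, where $\eta_j$ sends $\top_j$ to $\top_{j-1}$, $2\leq j\leq q$, and fixes everything else. As above, $\eta_j^*$ preserves thin diagrams. If $\sigma$ is injective on the $\top$'s, then $\sigma\eta_j=\eta_j\sigma$, so $\eta_j^*\sigma^*y=\sigma^*\eta_j^*y$. The comonad therefore preserves $X'_V$, and Lemma~\ref{enlarge} finishes the proof.
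\end{proof}

\begin{example}
For $p=q=1$, condition (ii) says that $\C$ is abelian. Indeed, kernels in $\C$ are then kernels in $\A$, and each object of $\A$ is the kernel of a morphism of $\C$. Finitely generated free abelian groups have kernels and cokernels, but the epimorphism $2\colon\mathbb Z\to\mathbb Z$ violates (K2). Their nerve is therefore not a derived d\'ecalage for any $p,q\geq1$.
\end{example}

Let $M$ be a generator-cogenerator of the category of finitely generated modules over an Artin algebra $R$. That category is ambient for $\add M$. Moreover, $\add M$ has $n$-kernels, or equivalently $n$-cokernels, precisely when the global dimension of $\operatorname{End}(M)$ is at most $n+1$. The least of these global dimensions is the representation dimension of $R$~\cite{Auslander}. We obtain

\begin{corollary}
\label{repdim}
Let $n\geq1$. An Artin algebra has representation dimension at most $n+1$ if and only if it has a generator-cogenerator $M$ such that $\N(\add M)\simeq\Ldec^n_n(X)$ for some $X$.
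\end{corollary}

\section{Simplicial characterization of $n$-abelian categories}
\label{s:abelian}

A complex $x_{n+1}\to\cdots\to x_0$ is {\em $n$-exact} if it is both $(0,n)$-exact and $(n,0)$-exact. An idempotent complete additive category is {\em $n$-abelian}~\cite[Definition~3.1]{Jasso} if it has $n$-kernels and $n$-cokernels, each monomorphism forms an $n$-exact complex with each of its $n$-cokernels, and dually for epimorphisms.

\begin{definition}
An $r$-fold delooping $X$ is {\em Kan} if $\varrho\colon X\to\B^r(\C)$ is levelwise fully faithful, and a simplex of $\B^r(\C)$ of dimension at least $r+2$ lies in the essential image whenever all its faces but one do.
\end{definition}

\begin{theorem}
\label{abelian}
Let $\C$ be an idempotent complete additive category and $n,p,q\geq1$.
\begin{itemize}
\item[(i)] $\C$ is $n$-abelian if and only if $\Ldec^n_n(X)\simeq\N(\C)$ for a Kan delooping $X$.
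\item[(ii)] For $p\neq q$, a Kan delooping with $\Ldec^q_p(X)\simeq\N(\C)$ exists if and only if $\C$ is abelian and all its short exact sequences split.
\end{itemize}
In both cases $X$ is unique: $\varrho$ is an equivalence onto $\Sw^{n,n}(\C)$, respectively $\Sw^{p,q}(\C)$.
\end{theorem}

Before the proof we work out what the Kan condition says about complexes. We identify a Kan delooping with its essential image.

\begin{lemma}
\label{kan}
Let $X$ be Kan. Then $X_{r+1}$ is closed in $\B^r_{r+1}(\C)$ under homotopy equivalence. If it contains two terms of a degreewise split exact sequence $0\to y'\to y\to y''\to0$, it contains the third.
\end{lemma}

\begin{proof}
The category $X_{r+1}$ contains the contractible complexes and is closed under sums. For the first claim it thus suffices to show that $y\oplus s_iZ\in X_{r+1}$ implies $y\in X_{r+1}$. The faces of $s_is_iZ$ with indices $i,i+1,i+2$ equal $s_iZ$, and the others vanish. Choose $0\leq l\leq r+1$ such that exactly one of $l,l+1$ is among these three indices. The faces of $s_ly\oplus s_is_iZ$ are $y$, $y\oplus s_iZ$ and contractible complexes. This simplex therefore lies in $X$, and so does its face $y$.

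For the second claim, let $u$ be the pullback of $s_1y\to s_1y''$ along the canonical map $s_0y''\to s_1y''$. There is an entrywise split sequence $0\to s_1y'\to u\to s_0y''\to0$, and $d_1u=y$. A degreewise split sequence of complexes with a contractible end term splits. Hence $d_0u$ and $d_2u$ are $y''$ and $y'$ up to contractible summands, and the faces $d_lu$ with $l>2$ are contractible. Apply the Kan condition to $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abelian}]
Let $X$ be Kan and satisfy~\eqref{equation}, with $p,q\geq1$ arbitrary. By Proposition~\ref{edges}, $X\subset\Sw^{p,q}(\C)$. By Lemma~\ref{comparison}, each $(p,q)$-exact complex is homotopy equivalent to one in $X_{r+1}$, so it lies in $X_{r+1}$ by Lemma~\ref{kan}. The Kan condition now gives $X=\Sw^{p,q}(\C)$ by induction on the dimension. This proves uniqueness.

If $y$ is $(p,q)$-exact and $y_{r+1}=0$, then Lemma~\ref{kan} applied to $0\to y\to{\rm Cone}(1_y)\to y[1]\to0$ shows that the shifted complex $y[1]$ is $(p,q)$-exact. Let $h$ be a monomorphism, and let $y$ consist of $h$ and a $p$-cokernel of $h$, placed in degrees $p+1,\ldots,0$. It is $(p,q)$-exact. Hence so is $y[q]$, which occupies degrees $r+1,\ldots,q$. In particular $\Hom(Z,y[q])$ is exact in degrees $>p$.

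If $p=q=n$, this says that $h$ and its $n$-cokernel form an $n$-exact complex. Together with the dual statement and Theorem~\ref{main}, it shows that $\C$ is $n$-abelian.

If $q>p$, it says that $y$ is contractible, so every monomorphism splits. Take a $q$-kernel of an arbitrary morphism $f$. Its first arrow is a split monomorphism. The next arrow is a monomorphism on a complement of the image, so it splits there too. Continuing, we write $f$ as a split epimorphism followed by a split monomorphism. Thus $\C$ is abelian and its short exact sequences split. The case $p>q$ is dual.

Conversely, let $\C$ be $n$-abelian and $p=q=n$. By~\cite[Corollary~1.3]{Kvamme}, proved independently in~\cite{ENI}, $\C$ is an $n$-cluster tilting subcategory of an abelian category $\A$. In particular $\A$ is ambient and $\Ext^i_\A(\C,\C)=0$ for $0<i<n$. We verify~(R). Let $x\in\B^{2n}_{2n+1}(\C)$ be exact in $\A$, with cycles $Z_i$, so that $Z_{2n}\cong x_{2n+1}\in\C$. For $Z\in\C$ and $n<i<2n$, dimension shifting gives
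\[
\Ext^1(Z,Z_{i+1})\hookrightarrow\Ext^2(Z,Z_{i+2})\hookrightarrow\cdots\hookrightarrow\Ext^{2n-i}(Z,Z_{2n})=0 .
\]
So $\Hom(Z,x)$ is exact in these degrees, and in degrees $2n$ and $2n+1$ by left exactness. The other half of~(R) is dual. In the situation of~(ii), condition (R) holds with $\A=\C$, because exact complexes are contractible.

In both cases $X=\Sw^{p,q}(\C)$ satisfies~\eqref{equation} by Corollary~\ref{localization} and Lemma~\ref{comparison}, and it consists of the diagrams whose complexes are exact in $\A$. The Kan condition in dimension $r+2$ is Lemma~\ref{snake}(i). In higher dimensions it is trivial, since every complex of a simplex then lies in at least two of its faces.
\end{proof}

\begin{example}
In an $n$-abelian category, each composable pair $f,g$ thus extends to a diagram of $\binom{2n+3}{2}$ objects forming $2n+3$ complexes, all $(n,n)$-exact. Three of them are formed by $n$-kernels and $n$-cokernels of $f$, $g$ and $gf$. By the proof of Corollary~\ref{localization}, the category of such extensions is weakly contractible. For $n=1$ the other two complexes splice to the six-term kernel--cokernel sequence of a composite.
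\end{example}

\section{$n$-exact categories as deloopings}
\label{s:exact}

We recall~\cite[Definition~4.2]{Jasso}. A morphism of $n$-exact complexes is a {\em weak isomorphism} if it is invertible in two consecutive degrees, or in degrees $0$ and $n+1$. Let $\cX$ be a class of $n$-exact complexes that contains $0$ and is closed under weak isomorphisms. The first and the last differentials of its members are the {\em admissible} monomorphisms and epimorphisms. The class $\cX$ is an {\em $n$-exact structure} if it satisfies the following axioms and their duals.
\begin{itemize}
\item[(E1)] Admissible monomorphisms are closed under composition.
\item[(E2)] For $x\in\cX$, every $f\colon x_{n+1}\to a$ extends to a chain map from $x_{n+1}\to\cdots\to x_1$ to a complex $a\to y_{n-1}\to\cdots\to y_0$, such that the mapping cone is $(n,0)$-exact and $a\to y_{n-1}$ is an admissible monomorphism.
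\end{itemize}
Call a class $\mathcal M$ of morphisms of $\C$ {\em closed} if it contains the isomorphisms and is stable under composition and retracts. Let $\N(\C,\mathcal M)\subset\N(\C)$ be the full subobject of chains of morphisms from $\mathcal M$. We extend the notation~\eqref{equation} to these nerves.

\begin{theorem}
\label{exact}
Let $\cI$ and $\cP$ be classes of morphisms of an idempotent complete additive category $\C$, and $n\geq1$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\cI$ and $\cP$ are the admissible monomorphisms and epimorphisms of an $n$-exact structure.
\item[(ii)] $\cI$ and $\cP$ are closed, and there is an $n$-fold delooping $X$ of $\C$ with
\[
\Ldec^0_n(X)\simeq\N(\C,\cI)\quad\text{and}\quad\Ldec^n_0(X)\simeq\N(\C,\cP).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Assume (ii). The class $\cP$ is the essential image of an additive functor, so it is stable under direct sums. It contains $\pi(s_1Z)=(Z\to0)$, hence all split epimorphisms. Dual statements hold for $\cI$. Moreover,
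\begin{equation}
\label{obscure}
gh\in\cP\ \Longrightarrow\ g\in\cP,\qquad\qquad gh\in\cI\ \Longrightarrow\ h\in\cI .
\end{equation}
Indeed, $g$ is a retract of $(g,gh)=(g,1)\circ(1\oplus gh)$, and the second implication is dual.

Let $\cX$ consist of the $n$-exact complexes with first differential in $\cI$ and last differential in $\cP$. By Proposition~\ref{edges} it contains $\varrho(X_{n+1})$, in particular all contractible complexes. It is stable under sums and summands, hence under homotopy equivalence. By Lemma~\ref{comparison} it therefore contains every $(n,0)$-exact complex with first differential in $\cI$, and every $(0,n)$-exact complex with last differential in $\cP$. The admissible morphisms are exactly $\cI$ and $\cP$, so (E1) and its dual hold.

An $n$-exact complex is $(i,n-i)$-exact for $0\leq i\leq n$. So a weak isomorphism invertible in two consecutive degrees is a homotopy equivalence, by Lemma~\ref{comparison}. Let $x\to y$ be invertible in degrees $0$ and $n+1$. If $x\in\cX$, then the last differential of $y$ is in $\cP$ by~\eqref{obscure}, so $y\in\cX$. Dually, $y\in\cX$ implies $x\in\cX$.

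By duality it remains to prove (E2). The morphism $j=(\partial,f)\colon x_{n+1}\to x_n\oplus a$ is the composite of
\[
f'=(1,f)\colon x_{n+1}\to x_{n+1}\oplus a\quad\text{and}\quad g=\partial\oplus1_a ,
\]
both of which lie in $\cI$. Choose $c\in\cX$ with first differential $j$. By Lemma~\ref{comparison}, the identity of $x_{n+1}$ and the projection onto $x_n$ extend to $\psi\colon c\to x$. Adding the complexes $s_{i-1}x_i$, $1\leq i<n$, to $c$, we make $\psi$ a split epimorphism in all positive degrees. The kernel of the map from $c$ onto $x_{n+1}\to\cdots\to x_1$ is a complex $a\to y_{n-1}\to\cdots\to y_0$. A degreewise splitting exhibits $c$, up to signs, as the mapping cone of a chain map extending $f$, as required in (E2).

We must still show that $a\to y_{n-1}$ lies in $\cI$. Since $c_n\to c_{n-1}$ is a weak cokernel of $j$, by~\eqref{obscure} it is enough to find one morphism $\gamma$ with $\gamma j=0$ whose restriction to $a$ lies in $\cI$. Take a simplex of $X_{n+2}$ over the pair $f',g$. Its entries omitting $\{\bot_1,2\}$ and $\{\bot_1,1\}$ are the targets of weak cokernels $\gamma'$ of $f'$ and $\gamma$ of $j$. The structure map $v$ between them satisfies $v\gamma'=\gamma g$. It is the first differential of the face omitting $\bot_1$, so $v\in\cI$. The restriction $\gamma'|_a$ is a split monomorphism, because $(-f,1)\colon x_{n+1}\oplus a\to a$ factors through $\gamma'$. Hence $\gamma|_a=v\circ\gamma'|_a\in\cI$. This proves~(i).

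\smallskip
Assume (i), and let $X\subset\B^n(\C)$ be the full subobject of diagrams whose complexes are all admissible. By Kvamme~\cite[Theorem~A]{Kvamme2}, $\C$ is an $n$-cluster tilting subcategory of a weakly idempotent complete exact category $\mathtt G$, and the admissible complexes are those that are exact in $\mathtt G$. In particular, each object of $\mathtt G$ has an approximation and a resolution by $n$ objects of $\C$. By the Gabriel--Quillen theorem~\cite[Theorem~A.1]{Buhler}, $\mathtt G$ is a full exact subcategory of an abelian category $\A$, closed under extensions and kernels of epimorphisms. So the admissible complexes are those exact in $\A$, and $X$ is a delooping. The class $\cP$ consists of the morphisms of $\C$ that are epimorphisms in $\A$, so it is closed.

We repeat the proof of Proposition~\ref{lifting} for $(p,q)=(0,n)$, $\E=X_{V_m}$ and families $c$ in $\N_m(\C,\cP)$. This time a diagram in $\B^s(\A)$ is called acyclic if its entries lie in $\mathtt G$ and its complexes are exact in degrees $0,\ldots,s$ and $\C$-exact in degrees $1,\ldots,s$. Then $c$ and all $x^t$ are acyclic. Lemma~\ref{kernel}, Lemma~\ref{cover}(ii) and the long exact sequences apply to both kinds of exactness. The kernel diagrams, the pullbacks $e$ and the steps of Lemma~\ref{cover} only involve kernels of epimorphisms and extensions. Their entries thus stay in $\mathtt G$, where approximations exist and $\C$-surjections are epimorphisms. In~(d) we only need an $n$-kernel of a morphism of $\cP$. The resulting map $K'\to K$ is an epimorphism whose kernel lies in $\mathtt G$ and receives no nonzero map from $\C$, so it is invertible.

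The proof of Corollary~\ref{localization} now shows that $X_{V_m}\to\N_m(\C,\cP)$ is a localization. By Lemma~\ref{comparison}, $\Ldec^n_0(X)\simeq\N(\C,\cP)$. The statements about $\cI$ are dual.
\end{proof}

\section{Why the d\'ecalage must be derived}
\label{s:why}

One might hope to avoid localization, or at least to replace it by the quotient by an ideal, which would make $\pi$ full. Neither option reaches higher homological algebra.

\begin{proposition}
Let $\Ldec^q_p(X)\simeq\N(\C)$.
\begin{itemize}
\item[(i)] If $\max(p,q)\geq2$ and $\pi$ is faithful for $m=1$, then $\C=0$.
\item[(ii)] If $p,q\geq1$ and $\pi$ is full for $m=2$, then $\C$ is abelian.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) holds because $\pi$ annihilates the objects~\eqref{outer}.

For (ii), let $\A$ be the ambient abelian category. Every $H\in\A$ is the image of a morphism $h\colon a\to b$ of $\C$. Let $\kappa\colon k\to a$ be a weak kernel and $\gamma\colon b\to c$ a weak cokernel of $h$. Then $(0,h,0)$ is a morphism of chains
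\[
(k\xrightarrow{\kappa}a\to0)\longrightarrow(0\to b\xrightarrow{\gamma}c).
\]
Up to isomorphism, the first chain is $\pi x'$ for a simplex $x'$ degenerate along $\{2,\top_1\}$, and the second is $\pi x''$ for a simplex $x''$ degenerate along $\{\bot_1,0\}$. In the notation of the proof of Proposition~\ref{pairs}, the entry $A^1_1$ of $x'$ is a weak cokernel $a\to c'$ of $\kappa$, and that of $x''$ is a weak kernel $k'\to b$ of $\gamma$. A lift $x'\to x''$ therefore factors $h$ as $a\to c'\to k'\to b$. In $\A$ the first of these maps is $a\twoheadrightarrow H\hookrightarrow c'$ and the last is $k'\twoheadrightarrow H\hookrightarrow b$. So $H$ is a retract of $c'$ and lies in $\C$. Thus $\C=\A$.
\end{proof}

\noindent{\bf Conclusion.}
Iterating the ordinary d\'ecalage gives nothing beyond kernels, cokernels and abelian categories. The derived d\'ecalage gives $n$-kernels, $n$-exact categories and, with the Kan condition, $n$-abelian categories. Our arguments use direct sums throughout, and we do not know the corresponding classification for non-additive pointed categories, the setting of~\cite{MT1}.

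\end{document}
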